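\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CDLA}{\mathbb{CDLA}}
\newcommand{\DLA}{\mathbb{DLA}}

\begin{document}

\title[A DIRECT PROOF OF THE JURY--TSIKALAS THEOREM]{A DIRECT PROOF OF THE JURY--TSIKALAS THEOREM ON THE ANNULUS VIA NORMAL DILATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jury and Tsikalas that describes complete contractivity of the double-layer potential operator on the annulus in terms of Langer's $\mathcal{C}_A$ classes. We split a normal dilation along the two boundary circles and solve a $2\times2$ linear system. This gives both implications at once and supplies the direct dilation argument that those authors asked for. We also derive their $K$-spectral estimate for $2\times2$ matrices from Cauchy's formula.
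\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $H$ be a complex Hilbert space and $\rho>0$. The class $\mathcal{C}_\rho$ of Sz.-Nagy and Foia\c{s} \cite[Chapter I]{NF} consists of those $X\in\B(H)$ for which $X^n=\rho P_HU^n|_H$, $n\ge1$, with $U$ unitary on a space containing $H$. Langer (see \cite[Chapter I]{NF}) allowed the weight $\rho$ to be an operator. Throughout, $A>0$ means that $A$ is positive and invertible.

\begin{definition}
Given $A>0$ in $\B(H)$, we write $X\in\mathcal{C}_A$ if some unitary $U$ on a Hilbert space $K\supset H$ satisfies
\[
A^{-1/2}X^nA^{-1/2}=P_HU^n|_H,\qquad n\ge1.
\]
\end{definition}

Jury and Tsikalas \cite{JT} introduced an analogue of the scale $\mathcal{C}_\rho$ for the annulus $A_R=\{1/R<|z|<R\}$, $R>1$. Let $\mathcal{A}(A_R)$ be the algebra of functions holomorphic on $A_R$ and continuous on its closure. For $f=\sum_{n\in\mathbb{Z}}a_nz^n$ in this algebra, put
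\[
(C\overline f)(\zeta)=\frac1{2\pi i}\int_{\partial A_R}\frac{\overline{f(z)}}{z-\zeta}\,dz,\qquad \zeta\in A_R,
\]
where the boundary is positively oriented. For $c>-2$ and $T\in\B(H)$ with $\sigma(T)\subset A_R$, set
\[
S_{R,c}(f)=\frac1{2+c}\big[f(T)+(C\overline f)(T)^*+ca_0\big].
\]
One writes $T\in\CDLA_R(c)$ when $S_{R,c}:\mathcal{A}(A_R)\to\B(H)$ is completely contractive.

The sum $f(T)+(C\overline f)(T)^*$ is the integral of $f$ against the double-layer potential kernel of $T$. Its use in spectral estimates goes back to Delyon and Delyon \cite{DD}, and Crouzeix and Greenbaum \cite{CG} applied it to operators with $\|T\|,\|T^{-1}\|\le R$. For these operators the sharp spectral constant of $\overline{A_R}$ is now known to be $2$; see \cite{Jin,LS} for the scalar bound and \cite{PT} for the complete one. Dilations attached to the kernel were studied by Putinar and Sandberg \cite{PS} and by Clou\^atre, Ostermann and Ransford \cite{COR}.

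Our purpose is to give a simpler proof of the main result of \cite{JT}.

\begin{theorem}[Jury--Tsikalas]\label{main}
Fix $R>1$, $c>-2$ and $T\in\B(H)$ with $\sigma(T)\subset A_R$. The following are equivalent:
\begin{itemize}
\item[(i)] $T\in\CDLA_R(c)$;
\item[(ii)] there is $A\in\B(H)$ with $A>0$ and $2+c-A>0$ such that $T/R\in\mathcal{C}_{2+c-A}$ and $T^{-1}/R\in\mathcal{C}_A$.
\end{itemize}
\end{theorem}

The only earlier proof known to us is the original one. (We refer throughout to the arXiv version of \cite{JT}.) It first converts membership in $\mathcal{C}_A$ into a resolvent inequality, and proves (ii)$\Rightarrow$(i) by building a positive kernel. For (i)$\Rightarrow$(ii), it compares an Arveson extension of $S_{R,c}$ with an explicit extension. It then constructs $A$ entry by entry, using the theorem that the closure of $\mathcal{A}(A_R)+\mathcal{A}(A_R)^*$ has codimension one in $C(\partial A_R)$. A further argument on the disk, based on Stinespring's theorem, shows that $A$ and $2+c-A$ are invertible.

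Of these tools we keep only the general theorems of Arveson and Stinespring, applied once. Our starting point is due to Jury and Tsikalas. They note in \cite[Section 4]{JT} that (i) amounts to a normal dilation of the operators $T^n+R^{-2|n|}(T^{-n})^*$, and they ask for a direct passage between that dilation and the two unitary dilations in (ii). This passage is what is new here: the dilation identities for $n$ and $-n$ form a nonsingular linear system, which separates the two boundary circles.

The second theorem stated in the introduction of \cite{JT} can also be simplified. It concerns the class $\DLA_R(c)$ of operators $T$ with $\sigma(T)\subset\overline{A_R}$ and
\begin{equation}\label{dla}
2\Re\big[(1-zT/R)^{-1}+(1-wT^{-1}/R)^{-1}\big]-2+c\ge0,\qquad |z|,|w|<1.
\end{equation}

\begin{theorem}[Jury--Tsikalas]\label{two}
Suppose that $c\ge0$ and that the $2\times2$ matrix $T\in\DLA_R(c)$ has only one eigenvalue. Then every rational $f$ with poles off $\overline{A_R}$ satisfies
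\[
\|f(T)\|\le\kappa\max_{\overline{A_R}}|f|,\qquad\text{where }\ \kappa=2+c\,\frac{R^2-1}{R^2+1}.
\]
\end{theorem}

Section \ref{prelim} collects two elementary lemmata and states the dilation theorem we use. Theorem \ref{main} is proved in Section \ref{cdla}. Section \ref{kspec}, which is independent of the others, treats Theorem \ref{two}.

\section{PRELIMINARIES}\label{prelim}

\subsection{The $\mathcal{C}_A$ classes}
It is convenient to absorb the weight $A$ into the embedding of $H$. For invertible operators, the condition $A>0$ is then automatic.

\begin{lemma}\label{CA}
Let $X,A\in\B(H)$, with $X$ invertible. Then $A>0$ and $X\in\mathcal{C}_A$ if and only if there are a unitary $U$ on a Hilbert space $K$ and a bounded operator $V:H\to K$ such that
\[
V^*V=A\qquad\text{and}\qquad V^*U^nV=X^n,\quad n\ge1.
\]
\end{lemma}

\begin{proof}
If $A>0$ and $X\in\mathcal{C}_A$, let $V$ be $A^{1/2}$ followed by the inclusion $H\subset K$. Conversely, $X^{-1}V^*U$ is a left inverse of $V$, so $A=V^*V>0$. Then $J=VA^{-1/2}$ is an isometry with $J^*U^nJ=A^{-1/2}X^nA^{-1/2}$ for $n\ge1$, and we identify $H$ with $JH$.
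\end{proof}

\subsection{Completely contractive maps}
Let $E\subset\mathbb{C}$ be compact and let $\mathcal{M}$ be a subspace of $C(E)$ containing $1$. A linear map $S:\mathcal{M}\to\B(H)$ is completely contractive if $\|[S(f_{ij})]\|\le\max_{z\in E}\|[f_{ij}(z)]\|$ for every square matrix $[f_{ij}]$ over $\mathcal{M}$.

\begin{theorem}[Arveson \cite{Arv}, Stinespring \cite{St}]\label{AS}
A linear map $S:\mathcal{M}\to\B(H)$ with $S(1)=I$ is completely contractive if and only if there are a normal operator $N$ on a Hilbert space $K$, with $\sigma(N)\subset E$, and an isometry $W:H\to K$ such that $S(f)=W^*f(N)W$ for all $f\in\mathcal{M}$.
\end{theorem}

This is the standard fact that unital complete contractions are the compressions of unital $*$-representations $\pi$ \cite[Corollary 7.6 and Theorem 4.1]{Pau}, written with $N=\pi(z)$. By the maximum principle, it applies to $\mathcal{M}=\mathcal{A}(A_R)$ with $E=\partial A_R$.

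\subsection{The double-layer potential of a monomial}
The Laurent polynomials are dense in $\mathcal{A}(A_R)$ (take Fej\'er means of the Laurent series), so a bounded linear map on $\mathcal{A}(A_R)$ is determined by its values on the monomials. The following formula for these values is stated in \cite[Section 4]{JT}.

\begin{lemma}\label{mom}
If $\sigma(T)\subset A_R$, then $S_{R,c}$ is bounded, and
\begin{equation}\label{moments}
S_{R,c}(1)=I,\qquad (2+c)S_{R,c}(z^n)=T^n+R^{-2|n|}(T^{-n})^*,\quad n\ne0.
\end{equation}
\end{lemma}

\begin{proof}
The operators $f(T)$ and $(C\overline f)(T)$ are the integrals of $f$ and $\overline f$ against $(z-T)^{-1}dz/2\pi i$ over $\partial A_R$, which gives boundedness. In Cauchy's formula
\[
\zeta^{-n}=\frac1{2\pi i}\int_{\partial A_R}\frac{z^{-n}}{z-\zeta}\,dz,\qquad\zeta\in A_R,
\]
the outer circle contributes nothing if $n>0$ (expand it to infinity), and the inner circle contributes nothing if $n\le0$ (shrink it to a point). On the circle $|z|=r$ we have $\overline{z^n}=r^{2n}z^{-n}$, and $r^{2n}=R^{-2|n|}$ on the circle that does contribute. Hence $(C\overline{z^n})(\zeta)=R^{-2|n|}\zeta^{-n}$ for all $n\in\mathbb{Z}$, and \eqref{moments} follows.
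\end{proof}

\section{THE $\CDLA_R(c)$ CLASS}\label{cdla}

\begin{proof}[Proof of Theorem \ref{main}]
By the spectral theorem, the normal operators with spectrum in $\partial A_R$ are exactly the operators
\[
N=RU_1\oplus R^{-1}U_2^*\quad\text{on }K_1\oplus K_2,
\]
with $U_1,U_2$ unitary (zero summands are allowed). The isometries $W:H\to K_1\oplus K_2$ are exactly the maps $Wh=(2+c)^{-1/2}(V_1h\oplus V_2h)$ with
\begin{equation}\label{mass}
V_1^*V_1+V_2^*V_2=2+c.
\end{equation}
So, by Theorem \ref{AS} and Lemma \ref{mom}, (i) holds if and only if there are unitaries $U_j\in\B(K_j)$ and bounded operators $V_j:H\to K_j$ that satisfy \eqref{mass} and
\begin{equation}\label{dil}
R^nV_1^*U_1^nV_1+R^{-n}V_2^*U_2^{-n}V_2=T^n+R^{-2|n|}(T^{-n})^*,\qquad n\neq0.
\end{equation}
For $n\ge1$, put
\[
D_n=V_1^*U_1^nV_1-(T/R)^n,\qquad E_n=V_2^*U_2^nV_2-(T^{-1}/R)^n.
\]
Equation \eqref{dil} for $n$, and the adjoint of \eqref{dil} for $-n$, read
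\[
R^nD_n+R^{-n}E_n^*=0,\qquad R^{-n}D_n+R^nE_n^*=0.
\]
This system has determinant $R^{2n}-R^{-2n}\ne0$, so it holds exactly when $D_n=E_n=0$. Thus \eqref{dil} is equivalent to
\begin{equation}\label{split}
V_1^*U_1^nV_1=(T/R)^n,\qquad V_2^*U_2^nV_2=(T^{-1}/R)^n,\qquad n\ge1.
\end{equation}
Apply Lemma \ref{CA} to the invertible operators $T/R$ and $T^{-1}/R$. It shows that $U_j,V_j$ satisfying \eqref{mass} and \eqref{split} exist if and only if (ii) holds, with $A=V_2^*V_2$ and $2+c-A=V_1^*V_1$.
\end{proof}

\begin{remark}
The correspondence requested in \cite{JT} is explicit. The unitaries in (ii) are $N/R$ on the spectral subspace of the outer circle and $N^{-1}/R$ on that of the inner circle. If $Q$ is the projection onto the latter subspace, then $A=(2+c)W^*QW$.
\end{remark}

\begin{remark}
For any invertible $T$, formula \eqref{moments} defines $S_{R,c}$ on the space $\mathcal{L}\subset C(\partial A_R)$ of Laurent polynomials. The same proof shows that (ii) holds if and only if $S_{R,c}$ is completely contractive on $\mathcal{L}$, with no further hypothesis on $\sigma(T)$.

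This recovers \cite[Theorem 4.4]{JT}: when $\sigma(T)\subset\overline{A_R}$, condition (ii) holds if and only if $T\in\CDLA_{R'}(c)$ for all $R'>R$. For the ``if'' part, fix a matrix over $\mathcal{L}$ and let $R'\downarrow R$ in the inequality defining complete contractivity. For the ``only if'' part, note that $X\in\mathcal{C}_A$ implies $rX\in\mathcal{C}_A$ for $0<r<1$, since the contraction $rU$ has a unitary dilation. Hence (ii) passes from $R$ to $R'$, and Theorem \ref{main} applies.
\end{remark}

\section{$K$-SPECTRAL ESTIMATES}\label{kspec}

For Theorem \ref{two} we follow the outline of \cite[Section 5.2]{JT}, including the choice of test points in \eqref{dla}. The derivative bound needed there is deduced from McCullough and Shen's solution of an extremal problem \cite{MS}. Cauchy's formula gives the same bound directly.

\begin{proof}[Proof of Theorem \ref{two}]
The hypothesis and the conclusion are invariant under unitary equivalence, $T\mapsto e^{i\theta}T$ and $T\mapsto T^{-1}$. We may therefore assume that
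\[
T=\begin{pmatrix}a&u\\0&a\end{pmatrix},\quad 1\le a\le R,\quad u\ge0,\qquad\text{so that}\qquad f(T)=\begin{pmatrix}f(a)&uf'(a)\\0&f(a)\end{pmatrix}.
\]
Testing \eqref{dla} with $z=-w=t\in(0,1)$ on the vector $(1,-1)/\sqrt2$ gives
\[
utR\Big[\frac1{(R-ta)^2}+\frac1{(Ra+t)^2}\Big]\le\frac{2R}{R-ta}-\frac{2t}{Ra+t}+c.
\]
If $a=R$, letting $t\to1$ forces $u=0$, and the result is trivial. Suppose $a<R$, and put $p=(R-a)(Ra+1)$ and $q=(R+a)(Ra-1)$. These numbers equal $a(R^2-1)\mp R(a^2-1)$, so $0<p\le a(R^2-1)\le q$. Letting $t\to1$ and multiplying by $p^2/(R^2+1)$, we get
\begin{equation}\label{u}
uR(a^2+1)\le2ap+\frac{cp^2}{R^2+1}.
\end{equation}

By scaling, it suffices to show that $\|f(T)\|\le\kappa$ when $|f|<1$ on $\overline{A_R}$. The function $g=(f-f(a))/(1-\overline{f(a)}f)$ is then bounded by $1$, and Cauchy's formula for $g'(a)$ yields
\begin{align*}
\frac{|f'(a)|}{1-|f(a)|^2}=|g'(a)|&\le\frac1{2\pi}\int_{\partial A_R}\frac{|dz|}{|z-a|^2}\\
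&=\frac R{R^2-a^2}+\frac R{R^2a^2-1}=\frac{R(a^2+1)(R^2-1)}{pq}.
\end{align*}
Together with \eqref{u} and $c\ge0$, this gives
\[
\frac{u|f'(a)|}{1-|f(a)|^2}\le\frac{2a(R^2-1)}q+c\,\frac{R^2-1}{R^2+1}\cdot\frac pq\le\kappa.
\]
Since $\kappa\ge1$, the matrix $f(T)/\kappa$ has the form $\left(\begin{smallmatrix}\alpha&\beta\\0&\alpha\end{smallmatrix}\right)$ with $|\beta|\le1-|\alpha|^2$. Its norm, $\frac12\big(|\beta|+\sqrt{|\beta|^2+4|\alpha|^2}\big)$, is therefore at most $1$.
\end{proof}

\end{document}
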